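\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\Z{\mathbb Z}
\def\F{\mathbb F}

\begin{document}
\title{On Sets of Large Doubling and Squares of Linear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of A. Lewko and M. Lewko that a $\Lambda(4)$ set need not contain large $B_2[g]$ or $B_2^\circ[g]$ sets, and hence that the weak anti-Freiman conjecture is false. Our example comes from the squares of unit linear forms in three variables over $\F_p$. Unique factorization keeps their differences from repeating often, while the Pythagorean identity forces their sums to repeat. The argument also yields a power saving.
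\end{abstract}

\section{Introduction}

By Freiman's theorem \cite{F}, a finite set $A\subset\Z$ for which $|A+A|$ is comparable to $|A|$ is a dense subset of a generalized arithmetic progression of bounded dimension. O'Bryant \cite{OB} asked for a counterpart when $|A+A|$ is comparable to $|A|^2$: must a positive proportion of $A$ form a $B_2[g]$ set with $g$ bounded? Here a $B_2[g]$ set is one in which no sum occurs more than $g$ times. Since $B_2^\circ[g]$ sets, in which no nonzero difference occurs more than $g$ times, also have large doubling, Lewko and Lewko \cite{LL} considered the following more cautious statement, and disproved it.

\begin{conjecture}[Weak Anti-Freiman]\label{conj}
For each $\delta>0$ there are $g$ and $\delta'>0$ with the following property. If $A\subset\Z$ is finite and both $|A'+A'|$ and $|A'-A'|$ are at least $\delta|A'|^2$ for every $A'\subseteq A$, then some subset of $A$ with at least $\delta'|A|$ elements is a $B_2[g]$ set or a $B_2^\circ[g]$ set.
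\end{conjecture}

The hard step is to find $B_2^\circ[2]$ sets without large $B_2[g]$ subsets. We observe that the set of quadratic forms
\[
\{(ax_1+bx_2+cx_3)^2 : a,b,c\in\F_p,\ a^2+b^2+c^2=1\}
\]
already has this property. A few translates of a copy of it in $\Z$ then refute the conjecture.

\subsection{Connection to $\Lambda(4)$ sets}

All finite subsets of a $\Lambda(4)$ set have large doubling. Meyer \cite{M}, answering a question of Rudin \cite{R}, showed that a $\Lambda(4)$ set need not be a finite union of $B_2[g]$ sets. The main result of \cite{LL} (Theorem 3 there) goes further: there is a $\Lambda(4)$ set which, for every $\delta>0$ and $g$, has a finite subset $A$ containing no $B_2[g]$ or $B_2^\circ[g]$ set of size at least $\delta|A|$. We prove it in the following stronger form.

\begin{theorem}\label{main}
There is a $\Lambda(4)$ set $S\subset\Z$ with $K_4(S)\le 6^{1/4}$ which contains arbitrarily large finite sets $A$ with the following property. For every $g\ge1$, each $B_2[g]$ or $B_2^\circ[g]$ subset of $A$ has at most $110\,g\,|A|^{4/5}$ elements.
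\end{theorem}

The original statement follows on taking $|A|>(110g/\delta)^5$. The proof is given in Sections \ref{sec:first}--\ref{sec:lambda} and uses no outside results. Section \ref{sec:unions} is a supplement, not needed for Theorem \ref{main}, which gives a short proof of the results of \cite{LL} on unions of a prescribed number of sets.

\subsection{Related Work}

The only earlier proof we know is that of \cite{LL}. It combines Hadamard matrices with Reed--Solomon codes of growing length, classifies the resulting additive relations by cases, and builds a second coded family to handle differences. It then takes a product of the two families and assembles the products with the Littlewood--Paley inequality. We keep from \cite{LL} the plan of starting with a $B_2^\circ[2]$ set and forming a product, which for us is a union of translates. Our starting set is different, and the codes, the case analysis and the Littlewood--Paley inequality are no longer needed.

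Our tools are classical. Lemma \ref{translates} is a simple case of a bipartite graph argument of Erd\H{o}s \cite{E}; see also \cite{AE,RW}, and \cite{Sh} for $B_2^\circ[g]$ sets. Squaring linear forms is the Veronese map, and orthogonality in $\F_p^3$ defines the polarity graph of \cite{B,ERS}. Lemma \ref{pairs} is a form of Vinh's incidence bound \cite{V}, proved by a second moment computation as in Murphy and Petridis \cite{MP}. The passage from $\F_p$ to $\Z$ through base $2p$ goes back to Erd\H{o}s and Tur\'an \cite{ET}, and Lemma \ref{norm} is a standard computation of the kind found in \cite{R}.

\subsection{Preliminaries}

\paragraph{$B_2[g]$ and $B_2^\circ[g]$ sets}
A subset $A$ of an abelian group is a $B_2[g]$ set if each element of the group equals $a+b$ for at most $g$ unordered pairs $a,b\in A$, and so for at most $2g$ ordered pairs. It is a $B_2^\circ[g]$ set if each nonzero element equals $a-b$ for at most $g$ ordered pairs. In $\Z$, both properties pass to subsets, translates and nonzero dilates.

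\paragraph{$\Lambda(4)$ sets}
A set $S\subseteq\Z$ is a $\Lambda(4)$ set if there is a constant $K$ such that $\|f\|_4\le K\|f\|_2$ for every trigonometric polynomial $f(\theta)=\sum_{a\in S}\hat f(a)e^{2\pi ia\theta}$, the norms being taken on $[0,1]$. We write $K_4(S)$ for the least such $K$.

\section{A First Attempt Using Translates}\label{sec:first}

Large $B_2^\circ[g]$ subsets are easy to exclude.

\begin{lemma}\label{translates}
Let $V\subset\Z$ be finite and let $t_1,\dots,t_r$ be distinct integers. Every $B_2^\circ[g]$ set $B\subseteq\bigcup_j(V+t_j)$ satisfies $|B|\le |V|+g\binom r2$.
\end{lemma}

\begin{proof}
For $v\in V$, let $n_v$ count the $j$ with $v+t_j\in B$. For each $i<j$, at most $g$ elements $v$ have both $v+t_i$ and $v+t_j$ in $B$, since each gives a representation of $t_i-t_j$. Hence $\sum_v\binom{n_v}2\le g\binom r2$. Now sum the inequality $n_v\le 1+\binom{n_v}2$ over $V$.
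\end{proof}

For example, when $n$ is large, a $B_2^\circ[g]$ set can occupy little more than a $1/k$ fraction of
\[
U_{n,k}:=\{5^i+5^j:1\le i\le k<j\le k+n\}.
\]
This is not yet a counterexample, because $U_{n,k}$ is a $B_2[2]$ set. But the lemma allows any $V$, so we now look for a $V$ that has no large $B_2[g]$ subsets.

\section{Our Main Construction}

Let $p$ be an odd prime. We call $v\in\F_p^3$ a \emph{unit vector} if $v\cdot v=1$, and we let $P$ contain one vector from each pair $\pm v$ of unit vectors. Any two distinct elements of $P$ are linearly independent. We also have
\begin{equation}\label{size}
p^2/6\le p(p-2)/2\le |P|\le p^2.
\end{equation}
Indeed, two coordinates of a unit vector determine the third up to sign, while the at least $p^2-2p$ pairs $(a,b)$ with $D:=a^2+b^2+1\ne0$ give distinct unit vectors $(2a,2b,D-2)/D$.

Write $\ell_v:=v_1x_1+v_2x_2+v_3x_3\in\F_p[x_1,x_2,x_3]$ and define
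\[
Q:=\{\ell_v^2: v\cdot v=1\}.
\]
The map $v\mapsto\ell_v^2$ is a bijection from $P$ to $Q$. We start with differences.

\begin{lemma}\label{differences}
$Q$ is a $B_2^\circ[2]$ set.
\end{lemma}

\begin{proof}
A nonzero difference of two elements of $Q$ factors as $\ell_s\ell_t$. Fix such a factorization, and suppose that $\ell_s\ell_t=\ell_v^2-\ell_w^2=\ell_{v+w}\ell_{v-w}$ for unit vectors $v,w$. By unique factorization, after changing the sign of $w$ if necessary, we have $v+w=\lambda s$ and $v-w=\lambda^{-1}t$ for some $\lambda\in\F_p^*$. The parallelogram law gives
\[
\lambda^2(s\cdot s)+\lambda^{-2}(t\cdot t)=4.
\]
Thus $\lambda^2$ is one of the at most two roots of the nonzero polynomial $(s\cdot s)X^2-4X+t\cdot t$. Finally, $\lambda^2$ determines $(v,w)$ up to sign, and so determines $(\ell_v^2,\ell_w^2)$.
\end{proof}

Sums behave differently. If $v,w$ are orthogonal unit vectors, then $u=v\times w$ is a unit vector orthogonal to both. The matrix $M$ with rows $u,v,w$ satisfies $MM^T=I$, hence $M^TM=I$, which is the Pythagorean identity
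\begin{equation}\label{pythagoras}
\ell_v^2+\ell_w^2=x_1^2+x_2^2+x_3^2-\ell_u^2.
\end{equation}
So all the orthogonal pairs together produce at most $|Q|\le p^2$ sums. On the other hand, a dense subset of $P$ contains on the order of $p^3$ such pairs:

\begin{lemma}\label{pairs}
A set $B\subseteq P$ of size $m$ contains at least $m^2/p-m\sqrt p$ ordered orthogonal pairs.
\end{lemma}

\begin{proof}
Let $d(y)$ count the $w\in B$ with $w\cdot y=0$. For uniformly random $y\in\F_p^3$, these $m$ events have probability $1/p$ and are pairwise independent. Computing the variance of $d$, we get
\[
\sum_{y\in\F_p^3}\bigl(d(y)-m/p\bigr)^2=mp(p-1).
\]
Each $v\in B$ has $p-1$ nonzero multiples, at all of which $d$ equals $d(v)$, and different $v$ have different multiples. Hence $\sum_{v\in B}(d(v)-m/p)^2\le mp$. By Cauchy--Schwarz, $\sum_{v\in B}d(v)$ is within $m\sqrt p$ of $m^2/p$.
\end{proof}

To move to the integers, we represent the six coefficients of a quadratic form $q$ by integers $c_0,\dots,c_5\in[0,p-1]$ and set
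\[
\phi(q):=\sum_{i=0}^5c_i(2p)^i,\qquad V_p:=\phi(Q),\qquad L_p:=(2p)^6.
\]
Then $|V_p|=|P|$ and $V_p\subset[0,L_p/2)$.

\begin{proposition}\label{block}
$V_p$ is a $B_2^\circ[2]$ set, and each of its $B_2[g]$ subsets has at most $13\sqrt g\,p^{3/2}$ elements.
\end{proposition}

\begin{proof}
No carries occur when $\phi(q)$ and $\phi(q')$ are added in base $2p$. Thus $\phi(q)+\phi(q')$ determines $q+q'$, and $q+q'$ leaves at most $2^6$ possibilities for $\phi(q)+\phi(q')$. By the first fact, equal differences in $V_p$ come from equal differences in $Q$, so $V_p$ is a $B_2^\circ[2]$ set by Lemma \ref{differences}. By the second fact and (\ref{pythagoras}), orthogonal pairs produce at most $64p^2$ integer sums. For a $B_2[g]$ subset of size $m$, Lemma \ref{pairs} therefore gives
\[
m^2/p-m\sqrt p\le 2g\cdot 64p^2,
\]
and so $m\le(1+\sqrt{128g})\,p^{3/2}\le13\sqrt g\,p^{3/2}$.
\end{proof}

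\section{A Counterexample to the Weak Anti-Freiman Conjecture}

We now combine translates of $V_p$. The following lemma serves both here and in the next section.

\begin{lemma}\label{norm}
Let $S$ be the union of disjoint $B_2^\circ[2]$ sets $S_1,S_2,\ldots\subset\Z$, and suppose that the sumsets $S_i+S_j$ with $i\le j$ are pairwise disjoint. Then $K_4(S)^4\le6$.
\end{lemma}

\begin{proof}
Write a trigonometric polynomial with frequencies in $S$ as $f=\sum_if_i$, where $f_i$ has frequencies in $S_i$. By Parseval's identity, and Cauchy--Schwarz for sums of at most two terms,
\[
\|f_i\|_4^4=\|f_i\|_2^4+\sum_{n\ne0}\Bigl|\sum_{a-b=n}\hat f_i(a)\overline{\hat f_i(b)}\Bigr|^2\le3\|f_i\|_2^4.
\]
The products $f_if_j$ with $i\le j$ are mutually orthogonal, so
\[
\|f\|_4^4=\|f^2\|_2^2\le2\sum_{i,j}\|f_if_j\|_2^2\le2\Bigl(\sum_i\|f_i\|_4^2\Bigr)^2\le6\|f\|_2^4.\qedhere
\]
\end{proof}

Let $r=\lceil\sqrt p\,\rceil$ and define
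\[
A_{p,j}:=V_p+2^jL_p,\qquad A_p:=A_{p,1}\cup\dots\cup A_{p,r}.
\]
The union is disjoint, so $|A_p|\ge p^{5/2}/6$ by (\ref{size}).

\begin{theorem}\label{finite}
Every $B_2[g]$ or $B_2^\circ[g]$ subset of $A_p$ has at most $110\,g\,|A_p|^{4/5}$ elements, while every $A'\subseteq A_p$ satisfies $|A'\pm A'|\ge|A'|^2/6$. In particular, Conjecture \ref{conj} is false.
\end{theorem}

\begin{proof}
By Proposition \ref{block}, applied to each translate, a $B_2[g]$ subset has at most $13r\sqrt g\,p^{3/2}$ elements. By Lemma \ref{translates}, a $B_2^\circ[g]$ subset has at most $p^2+gp$ elements. Both bounds are at most $26gp^2\le110\,g\,|A_p|^{4/5}$.

An element of $A_{p,i}+A_{p,j}$ has quotient $2^i+2^j$ on division by $L_p$, and this determines $\{i,j\}$. We may therefore apply Lemma \ref{norm} to $f(\theta)=\sum_{a\in A'}e^{2\pi ia\theta}$. It shows that $a+b=c+d$, or equivalently $a-c=d-b$, has at most $6|A'|^2$ solutions in $A'$. By Cauchy--Schwarz, $|A'|^4\le 6|A'|^2\,|A'\pm A'|$ for either sign.
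\end{proof}

\section{$\Lambda(4)$ Sets}\label{sec:lambda}

It remains to place the sets $A_p$ in different digits of a single number system.

\begin{proof}[Proof of Theorem \ref{main}]
With $p$ and $p'$ ranging over the odd primes, let
\[
b_p:=2\max A_p+1,\qquad m_p:=\prod_{p'<p}b_{p'},\qquad S:=\bigcup_p\{m_pa:a\in A_p\}.
\]
Every nonnegative integer has a unique expansion $\sum_pc_pm_p$ with digits $0\le c_p<b_p$. In particular, $S$ is the disjoint union of the dilates $m_pA_{p,i}$, each of which is a $B_2^\circ[2]$ set.

Consider $m_pa+m_{p'}a'$ with $a\in A_{p,i}$ and $a'\in A_{p',j}$. If $p\ne p'$, its nonzero digits are $a$ and $a'$, in positions $p$ and $p'$. If $p=p'$, its only nonzero digit is $a+a'$, which determines $\{i,j\}$ as above. In both cases the sum determines which two pieces the summands came from. Lemma \ref{norm} gives $K_4(S)^4\le6$, and by Theorem \ref{finite} the dilates $A=m_pA_p$ have the required property.
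\end{proof}

\section{A Supplement on Finite Unions}\label{sec:unions}

Lewko and Lewko also control exactly how many $B_2[g]$ sets are needed to cover their example. We recover this using their device of signed sums of powers of $5$ and their pigeonhole count, with the cuts of a complete graph in place of both codes.

Fix $k\ge2$, and let $y$ range over the labelings of the edges of the complete graph on $\{1,\dots,k\}$ by positive integers. Say that $\sigma\in\{\pm1\}^k$ \emph{cuts} the edge $\{i,j\}$ if $\sigma_i\ne\sigma_j$. Any two edges are cut by a common $\sigma$. Assign a different power of $5$ to each pair consisting of a sign vector $\sigma$ and a labeling of the edges it cuts. Let $[y]_\sigma$ be the power assigned to $\sigma$ and the restriction of $y$, and put
\[
w_i(y):=\sum_\sigma\sigma_i[y]_\sigma\qquad(1\le i\le k).
\]
Let $W$ be the set of all these integers. Since an integer has at most one base $5$ expansion with digits in $[-2,2]$, the value $w_i(y)$ determines $i$ and $y$, and we may compare sums of two elements digit by digit.

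\begin{lemma}\label{relations}
If two different unordered pairs from $W$ have the same sum, they are $\{w_i(y),w_j(y)\}$ and $\{w_i(y'),w_j(y')\}$, where $i\ne j$ and $\{i,j\}$ is the only edge on which $y$ and $y'$ differ.
\end{lemma}

\begin{proof}
Let $w_i(y)+w_j(z)=w_{i'}(y')+w_{j'}(z')$. Adding the digits belonging to $\sigma$ gives $\sigma_i+\sigma_j=\sigma_{i'}+\sigma_{j'}$ for every $\sigma$, so we may assume that $i'=i$ and $j'=j$. As the pairs are different, $y_e\ne y'_e$ for some edge $e$. For every $\sigma$ cutting $e$,
\[
\sigma_i\bigl([y]_\sigma-[y']_\sigma\bigr)=\sigma_j\bigl([z']_\sigma-[z]_\sigma\bigr)\ne0.
\]
So on the edges cut by $\sigma$, we have $(z,z')=(y',y)$ if $\sigma_i=\sigma_j$, and $(z,z')=(y,y')$ if $\sigma_i\ne\sigma_j$. The label $z_e$ decides which alternative holds, so it is the same for all $\sigma$ cutting $e$, and the corresponding equality holds on every edge. In the first alternative no such $\sigma$ separates $i$ from $j$, so $i=j$ and the two pairs coincide, a contradiction. In the second, every such $\sigma$ separates $i$ from $j$, which forces $e=\{i,j\}$.
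\end{proof}

Let $W_{n,k}$ be the part of $W$ obtained from labels that are at most $n$.

\begin{theorem}
$W$ is a $B_2^\circ[2]$ set and a union of $k$ $B_2[1]$ sets. Every $B_2[g]$ subset of $W_{n,k}$ has density at most $\frac1k+\frac{g(k-1)}{2n}$. Hence, for each $g$ and all large $n$, $W_{n,k}$ is not a union of $k-1$ $B_2[g]$ sets.
\end{theorem}

\begin{proof}
By Lemma \ref{relations}, the range of each $w_i$ is a $B_2[1]$ set. If $a-b=c-d\ne0$ in $W$ with $a\ne c$, the lemma applies to $a+d=b+c$. The labelings of $a$ and $b$ determine the edge $\{i,j\}$, so $a$ and $b$ determine $d$ and $c$. Thus $W$ is a $B_2^\circ[2]$ set.

Let $N=n^{\binom k2}$, so that $|W_{n,k}|=kN$. For $i\ne j$, the sum $w_i(y)+w_j(y)$ does not depend on the label of $\{i,j\}$, and so takes at most $N/n$ values. A $B_2[g]$ set $B\subseteq W_{n,k}$ therefore contains both summands for at most $gN/n$ labelings $y$. If $n_y$ counts the $i$ with $w_i(y)\in B$, then
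\[
|B|=\sum_yn_y\le N+\sum_y\binom{n_y}2\le N+\binom k2\frac{gN}n.\qedhere
\]
\end{proof}

The companion results of \cite{LL} follow. The $B_2[2]$ set $U_{n,k}$ of Section \ref{sec:first} is a union of $k$ $B_2^\circ[1]$ sets, and by Lemma \ref{translates} its $B_2^\circ[g]$ subsets obey the same density bound. Applying the two bounds along rows and columns shows that, for large $n$, the product $U_{n,k}\times W_{n,k}\subset\Z^2$ is not a union of $k-1$ sets each of which is a $B_2[g]$ or a $B_2^\circ[g]$ set.

\end{document}
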